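\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{tikz}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\numberwithin{figure}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}

\begin{document}

\title[The Roger-Yang skein algebra of a punctured sphere]{A short proof of the presentation of the Roger-Yang skein algebra of a punctured sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the presentation of the Roger-Yang skein algebra of a punctured sphere due to Azad, Chen, Dreyer, Horowitz, and Moon. It consists of one straightening lemma, applied twice, and a count of chord diagrams. The argument uses neither algebraic geometry nor the classical limit, and it is valid for any number of punctures.
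\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The skein algebra $\cA_q(\Sigma)$ of Roger and Yang (\cite{RY14}) enlarges the Kauffman bracket skein algebra of a surface by admitting arcs that end at punctures. It was designed to quantize the decorated Teichm\"uller space. Bobb, Kennedy, Peifer, and Wong found presentations for spheres with at most three punctures and for the once-punctured torus (\cite{BKPW16}). Azad, Chen, Dreyer, Horowitz, and Moon then treated the sphere $\Sigma_{0,n}$ with any number $n$ of punctures (\cite{ACDHM21}). The purpose of this paper is to give a simpler proof of their theorem.

Place the punctures $v_1,\dots,v_n$ clockwise on the unit circle $C\subset\RR^2\subset S^2$, and write $\beta_{ij}=\beta_{ji}$ for the chord from $v_i$ to $v_j$. The ground ring is $R=\ZZ[q^{\pm 1/2},v_1^{\pm1},\dots,v_n^{\pm1}]$.

\begin{theorem}[\protect{\cite[Theorem 1.1]{ACDHM21}}]\label{thm:intro}
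For every $n$, the $R$-algebra $\cA_q(\Sigma_{0,n})$ has a presentation with generators $\beta_{ij}$, $1\le i<j\le n$, and the following relations. In the first two items, the indices are distinct and in clockwise cyclic order.
\begin{enumerate}
\item (Ptolemy relations) $\beta_{ik}\beta_{j\ell}=q\beta_{i\ell}\beta_{jk}+q^{-1}\beta_{ij}\beta_{k\ell}$.
\item (Quantum commutation relations) $\beta_{ij}\beta_{k\ell}=\beta_{k\ell}\beta_{ij}$ and
\[
\beta_{jk}\beta_{ij}=q\beta_{ij}\beta_{jk}+(q^{-1/2}-q^{3/2})v_j^{-1}\beta_{ik}.
\]
\item ($\gamma$-relations) $\gamma_{ij}^+=\gamma_{ij}^-$ for all $1\le i,j\le n$.
\item (Big circle relation) $\delta=-q^2-q^{-2}$.
\end{enumerate}
\end{theorem}

Here $\gamma_{ij}^\pm$ are the two arcs from $v_i$ to $v_j$ outside $C$, and $\delta$ is a loop around $C$. Section \ref{sec:relations} expresses them as polynomials in the generators.

Like \cite{ACDHM21}, we first show that (1) and (2) present the algebra of the punctured plane $\RR^2_n$, and then add the point $\infty$. In \cite{ACDHM21}, the first step compares Krull dimensions at $q=1$. This needs results of Moon and Wong (\cite{MW21}) on the integrality and the localization of the classical algebra of $\Sigma_{0,n+1}$, and a torsion argument to return to generic $q$. The second step is a reduction to arcs, followed by an induction on a two-parameter complexity.

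Our proof rests on Lemma \ref{lem:straighten}. Join the punctures to a common center by rays. The lemma rewrites any diagram in terms of products of simple curves that do not cross the rays, without increasing a certain degree. With the center at $\infty$, it shows that the diagrams of degree at most $d$ are spanned by the non-crossing monomials of degree at most $d$. We exhibit equally many distinct reduced multicurves of degree at most $d$, so these monomials are independent. This settles the plane. With the center at $0$, the same lemma shows that only a simple curve outside $C$ ever has to be slid across $\infty$. These slides are exactly the relations (3) and (4).

The only theorem about skein algebras that we quote is the linear independence of reduced multicurves (Theorem \ref{thm:basis}). It goes back to the paper that defines $\cA_q(\Sigma)$, and it is also an input of \cite{ACDHM21}.

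\begin{remark}
Several ingredients are borrowed. The non-crossing monomials, and the move that pulls a strand along a ray onto a puncture, appear in \cite{ACDHM21}. So does the description of the passage to the sphere by slides, which is modeled on Przytycki's handle sliding lemma (\cite{Prz99}). Filtrations of skein algebras by intersection numbers are standard (\cite{PS19, BKL25}). Cooke (\cite{Coo18}) and Cooke and Lacabanne (\cite{CL26}) obtained presentations for the four-holed and five-holed spheres with the help of graded dimensions. Uncrossing chords by induction on their total length is a classical device of invariant theory (see \cite{HMSV09}). What we add is the count in Section \ref{sec:plane} and the use of the second center in Section \ref{sec:sphere}.
\end{remark}

\section{The Roger-Yang skein algebra}\label{sec:algebra}

We recall the definition from \cite[Section 2.1]{RY14}, with the conventions of \cite{ACDHM21}. Throughout, $\Sigma$ is the plane or the sphere $S^2=\RR^2\cup\{\infty\}$, with set of punctures $V=\{v_1,\dots,v_n\}$.

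A \emph{diagram} consists of finitely many loops and arcs, called its \emph{components}. The arcs end at punctures, and the diagram avoids $V$ otherwise. Away from $V$, its only multiple points are transverse \emph{crossings}, each with an upper and a lower strand. The ends at a puncture arrive from different directions and are totally ordered by height. Diagrams are identified under isotopy, the Reidemeister moves II and III, and the move II$'$, which swings an end over a lower end at the same puncture. The product $\alpha\beta$ places $\beta$ above $\alpha$.

\begin{definition}\label{def:algebra}
The algebra $\cA_q(\Sigma)$ is the $R$-span of the diagrams, subject to these local relations.
\begin{enumerate}
\item (Skein relation) $X=qX_L+q^{-1}X_R$. Here $X_L$ and $X_R$ smooth a crossing of $X$ so that, arriving along the upper strand, one turns left and right, respectively.
\item (Puncture-skein relation) $vX=q^{1/2}X_L+q^{-1/2}X_R$, for two ends of $X$ at a puncture $v$ that are consecutive in height. Here the two ends are detached from $v$ and joined, above the lower ends and below the higher ones. Arriving along the upper of the two, one passes to the left of $v$ in $X_L$ and to the right of $v$ in $X_R$.
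\item (Framing relations) A small loop equals $-q^2-q^{-2}$ if it encloses no puncture, and $q+q^{-1}$ if it encloses one.
\end{enumerate}
\end{definition}

\begin{example}
Let $\omega_i$ be a small simple arc from $v_i$ to itself that runs counterclockwise from its lower end to its upper end, and let $\overline{\omega}_i$ be the clockwise one. By (2) and (3), both are scalars:
\[
\omega_i=(q^{1/2}-q^{5/2})v_i^{-1},\qquad \overline{\omega}_i=(q^{-1/2}-q^{-5/2})v_i^{-1}.
\]
\end{example}

A \emph{reduced multicurve} is a diagram, possibly empty, with no crossings, at most one end at each puncture, and no loop bounding a disk with at most one puncture.

\begin{theorem}[\protect{\cite[Theorem 2.4]{RY14}, \cite[Theorem 3.6]{BKL25}}]\label{thm:basis}
The isotopy classes of reduced multicurves are linearly independent over $R$ in $\cA_q(\RR^2_n)$.
\end{theorem}

Roger and Yang work with punctured closed surfaces and power series coefficients. The version of Bloomquist, Karuo, and L\^e covers our ground ring and the plane, which in their terms is a sphere with $n$ decorated punctures and one holed puncture.

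\section{Generators}\label{sec:generators}

In this section we prove the straightening lemma and deduce that the chords are generators. Let $Y\subset S^2$ be one of the two \emph{stars}
\[
Y_\infty=\{\infty\}\cup\{tv_i : t\ge1,\ 1\le i\le n\},\qquad Y_0=\{0\}\cup\{tv_i: 0<t\le1,\ 1\le i\le n\}.
\]
It consists of a \emph{center}, $\infty$ or $0$, and one \emph{ray} from each puncture to the center. Its complement $U=S^2\setminus Y$ is an open disk.

We always take diagrams in general position: they miss the center, have no crossing on $Y$, and are nowhere tangent to a ray, even at their ends. A \emph{passage} is a point other than a puncture at which the diagram meets a ray. The \emph{degree} of a diagram $D$ is
\[
\deg D=\#\{\text{passages of }D\}+\#\{\text{arcs of }D\}.
\]
The number of arcs is half the number of ends. Note that the degree depends on the drawing and not just on its isotopy class.

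Suppose that $X$ has two ends at $v$ that are consecutive in height. Exactly one of $X_L$ and $X_R$ has a new passage. Call it $X_1$, and call the other $X_0$ (Figure \ref{fig:resolve}). The puncture-skein relation becomes
\begin{equation}\label{eqn:resolve}
vX=q^{\epsilon/2}X_0+q^{-\epsilon/2}X_1,\qquad \epsilon=\pm1.
\end{equation}
Let $X^*$ be $X$ with the heights of these two ends exchanged. It satisfies \eqref{eqn:resolve} with the same $X_0$ and $X_1$ and the opposite sign $\epsilon$. Eliminating $X_1$ gives
\begin{equation}\label{eqn:exchange}
X^*=q^{\epsilon}X+(q^{-\epsilon/2}-q^{3\epsilon/2})v^{-1}X_0.
\end{equation}

\begin{figure}[ht]
\begin{tikzpicture}[scale=0.8]
\foreach \x in {0,3.5,7}{
  \draw[dashed] (\x,0)--(\x,1.1);
  \fill (\x,0) circle (2pt);}
\draw[thick] (-0.9,-0.9)--(-0.16,-0.16);
\draw[thick] (0,0)--(0.9,-0.9);
\draw[thick] (2.6,-0.9) .. controls (3.3,-0.2) and (3.7,-0.2) .. (4.4,-0.9);
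\draw[thick] (6.1,-0.9) .. controls (6.5,0.9) and (7.5,0.9) .. (7.9,-0.9);
\node at (0,-1.4) {$X$};
\node at (3.5,-1.4) {$X_0$};
\node at (7,-1.4) {$X_1$};
\end{tikzpicture}
\caption{The ray is dashed. The right end of $X$ is higher, so $\epsilon=1$.}
\label{fig:resolve}
\end{figure}

\begin{definition}\label{def:layered}
A diagram is \emph{layered} if
\begin{enumerate}
\item it has no passages and no crossings;
\item it is the product of its components, taken in some order;
\item each arc from a puncture to itself, traversed from its lower end to its upper end, has the center of $Y$ on its right.
\end{enumerate}
\end{definition}

Any diagram that satisfies (1) becomes layered for a suitable choice of the heights of its ends.

\begin{lemma}\label{lem:straighten}
Every diagram $D$ is an $R$-linear combination of layered diagrams of degree at most $\deg D$. The isotopies and relations used to obtain this expression take place near the crossings of $D$ and near the rays, away from the center.
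\end{lemma}

\begin{proof}
Suppose first that $D$ has a passage on the ray at $v$, and take the one closest to $v$. Push its strand along the ray to $v$ and cut it there, making the two new ends the highest ones. The resulting diagram $X$ has $X_1$ isotopic to $D$. By \eqref{eqn:resolve}, $D$ is a combination of $X$ and $X_0$. These have one passage fewer than $D$, and their degrees are $\deg D$ and $\deg D-1$. Repeating this, we may assume that $D$ has no passages.

Now we use induction on the number of arcs. The skein relation removes all crossings without creating passages or changing the number of arcs. A sequence of exchanges of consecutive heights then makes each term layered. By \eqref{eqn:exchange}, each exchange costs a factor $q^{\pm1}$ and a multiple of a diagram with no passages and one arc fewer. The induction hypothesis applies to the latter.
\end{proof}

Let $F_d\subset\cA_q(\RR^2_n)$ be the span of the diagrams of degree at most $d$ with respect to $Y_\infty$.

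\begin{proposition}\label{prop:generators}
The module $F_d$ is spanned by the words in the $\beta_{ij}$ with at most $d$ letters. In particular, the $\beta_{ij}$ generate $\cA_q(\RR^2_n)$.
\end{proposition}

\begin{proof}
A word with $k$ letters, drawn inside $C$, has degree $k$. Conversely, apply Lemma \ref{lem:straighten} with $Y=Y_\infty$. It avoids the center, so it holds in $\cA_q(\RR^2_n)$. A component of a layered diagram is a simple curve in the disk $U$, so it is a trivial loop, some $\omega_i$, or some $\beta_{ij}$. The first two are scalars.
\end{proof}

\section{Relations}\label{sec:relations}

The relations (1) and (2) of Theorem \ref{thm:intro} hold in $\cA_q(\RR^2_n)$. Indeed, a Ptolemy relation is the skein relation for two crossing chords, and disjoint chords commute. The remaining commutation relation is \eqref{eqn:exchange} for $Y=Y_\infty$ and $X=\beta_{ij}\beta_{jk}$, where $\epsilon=1$ and $X_0=\beta_{ik}$.

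\begin{definition}
Let $\gamma_{ij}^+$ be the simple arc that runs clockwise outside $C$ from $v_i$ to $v_j$. If $i=j$, it goes once around $C$ and finishes higher than it starts. Put $\gamma_{ij}^-=\gamma_{ji}^+$ for $i\ne j$, and $\gamma_{ii}^-=\omega_i$. Let $\delta$ be a circle surrounding $C$.
\end{definition}

On the sphere, $\gamma_{ij}^+$ is isotopic to $\gamma_{ij}^-$ and $\delta$ is a trivial loop. Hence the relations (3) and (4) hold in $\cA_q(\Sigma_{0,n})$. In the presentation, $\gamma_{ij}^+$ and $\delta$ stand for the polynomials in the next lemma. They were found in \cite[Section 4]{ACDHM21}, and we include a short derivation.

Write $(i,j)$ for the indices met strictly between $i$ and $j$ going clockwise, ordered as they are met. Thus $(i,i)$ contains every index except $i$. For an ordered set $I=\{i_1,\dots,i_r\}$, put $v_I=v_{i_1}\cdots v_{i_r}$. We also set $\beta_{ii}=\overline{\omega}_i$.

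\begin{lemma}\label{lem:formulas}
In $\cA_q(\RR^2_n)$,
\begin{align*}
\gamma_{ij}^+&=\sum_{I=\{i_1,\dots,i_r\}\subset(i,j)}(-q)^{|(i,j)|-r}q^{r/2}\,v_I\,\beta_{ii_1}\beta_{i_1i_2}\cdots\beta_{i_rj},\\
\delta&=(-1)^{n-1}(q^{n-2}+q^{2-n})+\sum_{\substack{I=\{i_1<\dots<i_r\}\\ r\ge2}}(-1)^{n-r}q^{n-2i_1+1-r/2}\,v_I\,\beta_{i_1i_2}\cdots\beta_{i_{r-1}i_r}\beta_{i_ri_1}.
\end{align*}
For $I=\emptyset$, the word in the first sum is $\beta_{ij}$.
\end{lemma}

\begin{proof}
Take $Y=Y_\infty$, and let $\gamma_{ij}^+$ rise steadily from start to finish. It has one passage for each $k\in(i,j)$. At each of them use \eqref{eqn:resolve} with the outgoing end above the incoming one, that is, $X_1=q^{1/2}v_kX-qX_0$. Cutting at the punctures in $I$ and passing inside the others gives the term indexed by $I$.

Let $\delta_k$ be the loop that follows $C$, passing inside $v_1,\dots,v_{k-1}$ and outside $v_k,\dots,v_n$. Then $\delta_1=\delta$ and $\delta_{n+1}=-q^2-q^{-2}$. Cut $\delta_k$ at $v_k$ to get an arc $\alpha_k$ that rises clockwise. This time $\epsilon=-1$, so $\delta_k=q^{-1/2}v_k\alpha_k-q^{-1}\delta_{k+1}$ and
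\[
\delta=(-q)^{-n}(-q^2-q^{-2})+\sum_{k=1}^n(-q)^{1-k}q^{-1/2}v_k\alpha_k.
\]
Expand $\alpha_k$ at $v_{k+1},\dots,v_n$ as above. The $k$-th summand gives the terms with $i_1=k$, together with the scalar $(-1)^{n-1}(q^{n-2k}-q^{n-2k-2})$ coming from $\overline{\omega}_k$. These scalars telescope, which yields the stated constant term.
\end{proof}

\section{Presentation of $\cA_q(\RR^2_n)$}\label{sec:plane}

Let $S$ be the $R$-algebra defined by the generators $\beta_{ij}$ and the relations (1) and (2) of Theorem \ref{thm:intro}. Sections \ref{sec:generators} and \ref{sec:relations} give a surjective homomorphism $f:S\to\cA_q(\RR^2_n)$.

\begin{theorem}\label{thm:plane}
The map $f$ is an isomorphism.
\end{theorem}

Two chords \emph{cross} if they are distinct and meet inside $C$. A \emph{chord diagram} $m$ is a finite multiset of chords, no two of which cross. Write $m_{ij}$ for the multiplicity of $\beta_{ij}$ and $|m|=\sum_{i<j}m_{ij}$. Let $M_d$ be the finite set of chord diagrams with $|m|\le d$. Fix an order on the chords, and let $\beta^m\in S$ be the product of the members of $m$ in that order. The next two lemmas bound the rank of $F_d$ from above and from below by $|M_d|$.

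\begin{lemma}\label{lem:upper}
In $S$, every word with at most $d$ letters is a linear combination of the $\beta^m$ with $m\in M_d$.
\end{lemma}

\begin{proof}
There are finitely many such words, so we may use induction on the total Euclidean length of their chords. By the commutation relations, two adjacent letters that do not cross can be exchanged, at the cost of a power of $q$ and possibly a term in which $\beta_{ik}$ replaces $\beta_{ij}$ and $\beta_{jk}$. That term has smaller total length by the triangle inequality. If no two letters cross, we can therefore sort the word.

Otherwise, choose two crossing letters as close together in the word as possible. The letters between them cross neither one, so we can make the two adjacent. A Ptolemy relation now replaces the diagonals of a convex quadrilateral by pairs of opposite sides, and both resulting words have smaller total length.
\end{proof}

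\begin{lemma}\label{lem:lower}
For each chord diagram $m$ there is a reduced multicurve $\Gamma_m$ in $\RR^2_n$ of degree $|m|$ with respect to $Y_\infty$, such that the isotopy class of $\Gamma_m$ determines $m$.
\end{lemma}

\begin{proof}
Let $d_i$ be the number of members of $m$ that end at $v_i$. Draw the members of $m$ disjointly inside $C$, spreading these $d_i$ endpoints along $C$ close to $v_i$ and symmetrically about it. Join each symmetric pair by a small semicircle outside $C$, so that the semicircles are nested. If $d_i$ is odd, the middle endpoint stays at $v_i$. The result $\Gamma_m$ has no crossings and at most one end at each puncture. It has $\lfloor d_i/2\rfloor$ passages on the $i$-th ray, so its degree is $\frac12\sum_i d_i=|m|$.

Follow a component of $\Gamma_m$ and record the index $i$ whenever it meets the $i$-th ray, including at $v_i$. Call this list its \emph{itinerary}; for a loop it is a cyclic list. Consecutive entries are the two ends of a chord. Hence they are distinct, and $m_{ij}$ is the total number of times that $\{i,j\}$ occurs as a consecutive pair. We will recover each itinerary, up to reversal, from the isotopy class of its component.

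The group $\pi_1(\RR^2\setminus V)$ is free on generators $x_1,\dots,x_n$ dual to the rays, and the word of a curve is read from its signed passages. A loop with itinerary $(i_1,\dots,i_r)$ has the word $x_{i_1}^{\pm1}\cdots x_{i_r}^{\pm1}$. This word is cyclically reduced, so its conjugacy class determines the itinerary. Since $r\ge2$, the loop does not bound a disk with at most one puncture, and thus $\Gamma_m$ is reduced.

An arc with itinerary $(i,i_1,\dots,i_r,j)$ has the word $w=x_{i_1}^{\pm1}\cdots x_{i_r}^{\pm1}$. Its isotopy class determines $i$, $j$, and the double coset $\langle x_i\rangle w\langle x_j\rangle$. No cancellation occurs in any product $x_i^awx_j^b$, so $w$ is the unique shortest element of this double coset. Again the itinerary is determined.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:plane}]
By Proposition \ref{prop:generators} and Lemma \ref{lem:upper}, the $|M_d|$ elements $f(\beta^m)$, $m\in M_d$, span $F_d$. By Lemma \ref{lem:lower} and Theorem \ref{thm:basis}, $F_d$ contains $|M_d|$ linearly independent elements. Tensoring with the fraction field of $R$, we conclude that the $f(\beta^m)$, $m\in M_d$, are linearly independent. This holds for all $d$, so $f$ sends a spanning family of $S$ to a linearly independent family. Hence $f$ is injective.
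\end{proof}

\section{Presentation of $\cA_q(\Sigma_{0,n})$}\label{sec:sphere}

Let $K\subset\cA_q(\RR^2_n)$ be the two-sided ideal generated by $\delta+q^2+q^{-2}$ and all $\gamma_{ij}^+-\gamma_{ij}^-$. In view of Theorem \ref{thm:plane} and Lemma \ref{lem:formulas}, Theorem \ref{thm:intro} amounts to the following statement.

\begin{theorem}\label{thm:sphere}
The homomorphism $\iota:\cA_q(\RR^2_n)\to\cA_q(\Sigma_{0,n})$ induced by $\RR^2\subset S^2$ is surjective, and its kernel is $K$.
\end{theorem}

\begin{proof}
Any diagram can be moved off $\infty$, so $\iota$ is surjective. We saw in Section \ref{sec:relations} that $K\subset\ker\iota$.

Let $T$ be a diagram on $S^2$ that meets a small closed disk $N$ centered at $\infty$ in exactly one diameter. Replacing the diameter by the two halves of $\partial N$ gives two diagrams $T'$ and $T''$ in the plane. The differences $T'-T''$ span $\ker\iota$. Indeed, a generic isotopy on $S^2$ meets $\infty$ only at finitely many moments, when a single strand sweeps across it. Every Reidemeister move and every defining relation can be performed, after an isotopy, in a small disk that misses $\infty$. So moving diagrams off $\infty$ is a well-defined inverse of $\iota$ modulo these differences. It remains to show that $T'-T''\in K$.

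Apply Lemma \ref{lem:straighten} to $T$ with the inner star $Y=Y_0$. None of its steps touches $N$, so the same steps apply to $T'$ and to $T''$ in $\cA_q(\RR^2_n)$, with the same coefficients. We may therefore assume that $T$ is layered. Write $T=T_1\cdots T_k$ as the product of its components, and let $T_a$ be the one through $\infty$. Then
\[
T'-T''=T_1\cdots T_{a-1}\,(T_a'-T_a'')\,T_{a+1}\cdots T_k.
\]

The curves $T_a'$ and $T_a''$ are simple, lie in the disk $U=S^2\setminus Y_0$ except for their endpoints, and have $\infty$ on opposite sides. Up to isotopy in $U\setminus\{\infty\}$, such a curve is determined by its endpoints, if any, and by which of the two pieces of $U$ that it cuts off contains $\infty$. If $T_a$ is a loop, the two curves are thus $\delta$ and a trivial loop. If $T_a$ is an arc from $v_i$ to $v_j$, they are $\gamma_{ij}^+$ and $\gamma_{ij}^-$. When $i=j$, the heights are also correct by Definition \ref{def:layered}(3), because both $\gamma_{ii}^+$ and $\omega_i$, drawn outside $C$ and traversed upward, have $0$ on their right. In every case $T_a'-T_a''\in K$, and so $T'-T''\in K$.
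\end{proof}

\begin{remark}
The argument of \cite{ACDHM21} assumes $n\ge3$, and the smaller cases are checked there separately. No step above restricts $n$. For example, the presentation gives
\[
\cA_q(\Sigma_{0,1})\cong R/(q^2+q+q^{-1}+q^{-2}),\qquad
\cA_q(\Sigma_{0,2})\cong R[\beta_{12}]/(v_1v_2\beta_{12}^2-2+q^2+q^{-2}).
\]
\end{remark}

\end{document}
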